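\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theor}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{rque}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\varsigma}

\title{The price of adaptation for recursive estimators\\ of a regression function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
R\'ev\'esz's regression estimator and its averaged version store a bounded number of quantities per point, but their bandwidth must be tuned to the smoothness of the regression function. We determine how much memory is needed to adapt to this smoothness. Suppose that $s$ H\"older exponents are unknown, and that the estimator may keep $M_n$ bits between two observations. The best adaptive pointwise rate is then the minimax rate for $n/\lambda_n$ observations, where
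\[
\lambda_n=\ln n+(\ln n)^{s+1}/M_n
\]
for the mean square error. For convergence in probability, the first term becomes $\ln\ln n$. The lower bounds hold for every one-pass algorithm. In the isotropic case, a bounded number of registers of $O(\ln n)$ bits is therefore enough to reach Lepski's rate, in any dimension, with an unknown design and only two moments. Fully anisotropic adaptation in dimension $d$ requires of the order of $(\ln n)^{d-1}$ registers. Finally, in Gaussian regression on an interval with known sample size, we show that a bounded number of registers attains even the exact asymptotic risk of the best nonrecursive adaptive estimators.
\end{abstract}

\noindent{\bf Key words and phrases:} Regression estimation; Recursive estimator; Adaptive estimation; Memory constraint; Sequential test.

\section{Introduction}

A recursive estimator reads each observation once, updates a few stored numbers, and discards the observation. Let $(X,Y),(X_1,Y_1),(X_2,Y_2),\ldots$ be independent pairs with the same law, let $f$ be the density of $X$, and set $r(x)=\E(Y|X=x)$. R\'ev\'esz (1973, 1977) proposed to estimate $r(x)$ by the stochastic approximation algorithm
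\[
r_n(x)=r_{n-1}(x)+\gamma_nh_n^{-1}K\big(h_n^{-1}[x-X_n]\big)\big(Y_n-r_{n-1}(x)\big).
\]
Mokkadem, Pelletier and Slaoui (2009) proved that a weighted average of the iterates converges at the rate $n^{-2/5}$ of the Nadaraya--Watson estimator as soon as $f(x)>0$. The stepsize thus need not be tuned to the design, and for twice differentiable functions recursion costs nothing in rate.

The bandwidth $h_n=n^{-1/5}$, however, is tuned to the smoothness. Nonrecursive estimators can dispense with this knowledge. If $r$ has an unknown H\"older exponent $\beta$, the method of Lepski (1990) gives the pointwise rate $(\ln n/n)^{\beta/(2\beta+1)}$, and the logarithm cannot be avoided (see also Brown and Low (1996)). Exact constants are due to Lepski and Spokoiny (1997) and Klemel\"a and Tsybakov (2001). Anisotropic functions are treated by Neumann (2000), Goldenshluger and Lepski (2008) and Klutchnikoff (2014). These methods use one statistic for each candidate bandwidth. With $s$ unknown exponents, a direct recursive implementation stores and updates of the order of $(\ln n)^s$ numbers at each point, so the bounded state of R\'ev\'esz's algorithm is lost.

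The data-driven recursive procedures that we know of are of two kinds. Some estimate the constant in the bandwidth for a given order of smoothness (Slaoui (2016), Yang and Yao (2021)). Others run one estimator for each candidate, and then select or mix (Gu and Lafferty (2012), Comte and Marie (2019)). On the side of lower bounds, Quan and Lin (2022) determine the memory needed to estimate a whole curve of given smoothness, and Szab\'o and van Zanten (2020) and Cai and Wei (2021) study adaptation under communication constraints. None of these works decides whether an estimator with a bounded state can adapt, or at what price.

The first aim of this paper is to construct adaptive recursive estimators for every memory size. We write $r(x)$ as a sum of increments between successive bandwidths, and examine these increments one after the other, from the finest to the coarsest. A sequential test abandons an increment as soon as it looks negligible. Negligible increments are passed quickly, while a significant one is likely to hold the scan until the end. The position of the scan when time runs out is the selected scale. That a sequential test spends little time on an empty location is a classical idea in search problems; see Malloy and Nowak (2014) and, for limited memory, Assadi and Wang (2020). In the isotropic case, the time taken by the whole scan is of the same order as the logarithmic price that every adaptive estimator already pays.

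The second aim is to prove that no recursive estimator does better. We reduce the problem to the detection of a Gaussian mean of unknown direction, a problem of the type studied by Shamir (2014) and Braverman et al.\ (2016). To obtain the right power of $\ln n$, one must show that each direction under observation costs of the order of $\ln n$ bits, and not just one. This phenomenon was discovered for the coin problem by Braverman, Garg and Woodruff (2020). We use a refinement of an entropy inequality of Wu, Wang and Deng (2026).

The third aim is to compare recursive and nonrecursive estimators at the level of constants. In the standard Gaussian model, we show that a bounded number of scans, started at random scales, attains the exact adaptive risk.

Section~\ref{s:main} states the results. Section~\ref{s:out} constructs the estimators and derives the theorems from a series of lemmas, which are all proved in Section~\ref{s:lem}.

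\section{Assumptions and main results}\label{s:main}

We begin with the class of estimators.

\begin{defi}
Let $(M_n)$ be a nondecreasing sequence of positive integers. An estimator $(\hat r_n)$ is recursive with memory $(M_n)$ if
\[
\hat r_n=\Gamma_n(S_n),\qquad S_n=F_n(S_{n-1},X_n,Y_n,U_n)\in\{0,1\}^{M_n},
\]
where $S_0$ is fixed, the maps $F_n,\Gamma_n$ are measurable, and the $U_n$ are independent uniform variables, independent of the data. We speak of a known horizon if a different recursion, all of whose states have at most $M_n$ bits, may be used for each sample size $n$.
\end{defi}

We call \emph{register} a number stored on $O(\ln n)$ bits. Algorithms of R\'ev\'esz's type have a bounded number of registers, and so correspond to $M_n=O(\ln n)$.

Let $X$ take its values in $\R^d$. We estimate $r$ at the point $0$, and set $Q=[-1,1]^d$. The coordinates are divided into $s$ known groups of sizes $d_1,\ldots,d_s$, and we write $x=(x^{(1)},\ldots,x^{(s)})$. Each group has its own unknown smoothness. Thus $s=1$ is the isotropic case, and $s=d$ the fully anisotropic one.

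For $b>0$, let $j$ be the largest integer smaller than $b$. Let $\|g\|_b$ be the maximum of the supremum norms of the derivatives of $g$ of order $0,\ldots,j$, and of the H\"older constants, with exponent $b-j$, of those of order $j$. Fix $L\ge2^d$ and $0<b_0<b_1$, and set $B=[b_0,b_1]^s$. For $\beta\in B$, let $\cH(\beta)$ be the set of functions $g$ on $Q$ such that $\|x^{(i)}\mapsto g(x)\|_{\beta_i}\le L$ for every $i$ and all values of the other coordinates. The minimax rate on $\cH(\beta)$ is $n^{-\kappa(\beta)}$, where
\[
\kappa(\beta)=\Big(2+\sum_{i=1}^s\frac{d_i}{\beta_i}\Big)^{-1}.
\]
We use the following assumptions.
\begin{description}
\item[(A1)] $r\in\cH(\beta)$, and $\mathrm{Var}(Y|X=x)\le L$ on $Q$.
\item[(A2)] $X$ has a density $f$ on $Q$, and either\\
$i)$ $f\in\cH(\beta)$ and $f(0)\ge1/L$, or\\
$ii)$ $s=1$ and $1/L\le f\le L$ on $Q$.
\item[(A3)] $\sup_nM_{2n}/M_n<\infty$ and $M_n\ge C_0\ln n$, where $C_0$ is a sufficiently large constant depending on $d,L,b_0,b_1$.
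\end{description}
One of the two options in (A2) is fixed once and for all. We denote by $\cP(\beta)$ the set of laws of $(X,Y)$ satisfying (A1) and (A2). We write $\bP_r$ for the model in which $X$ is uniform on $Q$ and $Y-r(X)$ is standard Gaussian and independent of $X$. It belongs to $\cP(\beta)$ when $r\in\cH(\beta)$.

\begin{rque}
An estimator with $M_n$ bits takes at most $2^{M_n}$ values. Memory of order $\ln n$ is therefore needed to estimate even a constant function at a polynomial rate.
\end{rque}

\subsection{Adaptive convergence rates of recursive estimators}

Set
\[
\lambda_n=\ln n+\frac{(\ln n)^{s+1}}{M_n},\qquad
\tilde\lambda_n=\ln\ln n+\frac{(\ln n)^{s+1}}{M_n}.
\]

\begin{theor}[Mean square adaptive rate]\label{t:mse}
Let (A3) hold.
\begin{enumerate}
\item There is a recursive estimator with memory $(M_n)$ such that
\[
\limsup_{n\to\infty}\ \sup_{\beta\in B}\ \sup_{\cP(\beta)}\ (n/\lambda_n)^{2\kappa(\beta)}\,\E\big(\hat r_n-r(0)\big)^2<\infty .
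\]
\item Let $(\lambda'_n)$ be a positive sequence. Suppose that a recursive estimator with memory $(M_n)$, possibly with known horizon, satisfies
$\sup_{\cP(\beta)}\E(\hat r_n-r(0))^2=O\big((\lambda'_n/n)^{2\kappa(\beta)}\big)$ for each $\beta\in B$. Then $\liminf\lambda'_n/\lambda_n>0$.
\end{enumerate}
\end{theor}

\begin{theor}[Weak adaptive rate]\label{t:weak}
Let (A3) hold. For a positive sequence $(\lambda_n')$, consider the property
\begin{equation}\label{e:weak}
\lim_{t\to\infty}\ \limsup_{n\to\infty}\ \sup_{\cP(\beta)}\bP\Big(|\hat r_n-r(0)|>t(\lambda'_n/n)^{\kappa(\beta)}\Big)=0\quad\mbox{for each }\beta\in B.
\end{equation}
\begin{enumerate}
\item There is a recursive estimator with memory $(M_n)$ satisfying \eqref{e:weak} with $\lambda'_n=\tilde\lambda_n$.
\item If a recursive estimator with memory $(M_n)$, possibly with known horizon, satisfies \eqref{e:weak}, then $\liminf\lambda'_n/\tilde\lambda_n>0$.
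\end{enumerate}
\end{theor}

The estimators in Parts 1 are not randomized and do not know the horizon. They depend on $L$, $B$ and the groups of coordinates, but not on $\beta$ or $f$. The term $\ln\ln n$ has the same origin as in adaptive testing (Spokoiny (1996)).

\begin{coro}
Under (A3), Lepski's mean square rate $(\ln n/n)^{\kappa(\beta)}$ can be attained for all $\beta\in B$ with memory $(M_n)$ if and only if $\liminf M_n/(\ln n)^s>0$. If $M_n=O(\ln n)$, the best adaptive rate is $\big((\ln n)^s/n\big)^{\kappa(\beta)}$, both in mean square and in probability.
\end{coro}

In the isotropic case, a bounded state thus costs nothing in mean square, although it raises the price of adaptation in probability from $\ln\ln n$ to $\ln n$. As soon as two exponents are unknown, a bounded state slows down the mean square rate as well.

Parts 2 follow from the next theorem. It shows that the loss occurs at most values of $\beta$, so that it cannot be moved to a few exceptional ones.

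\begin{theor}[Lower bound]\label{t:low}
Let $B'\subset B$ be a closed cube of volume $|B'|>0$, and let $\kappa'>\max_{B'}\kappa$. Let $(\hat r_n)$ be recursive with memory $(M_n)$, possibly with known horizon. Assume that $\eta_n=\bP_0(|\hat r_n|>n^{-\kappa'})$ tends to $0$, and set
\[
\lambda_n^*=\min\{\ln(1/\eta_n),\ln n\}+\ln\ln n+(\ln n)^{s+1}/M_n .
\]
For every $\eps>0$ there is $c>0$ such that, for $n$ large, one can find functions $r_\beta\in\cH(\beta)$ with
\[
\frac1{|B'|}\int_{B'}\bP_{r_\beta}\Big(|\hat r_n-r_\beta(0)|\ge c(\lambda_n^*/n)^{\kappa(\beta)}\Big)\,d\beta\ \ge\ 1-\eps .
\]
The same statement holds along any subsequence of sample sizes.
\end{theor}

\subsection{Exact asymptotic risk with a bounded number of registers}

Let $d=1$, consider the model $\bP_r$, and fix $0<b_0<b_1<b_2\le2$. Let $\cT(\beta)$ be the set of measurable functions with $|r|\le L$ such that, for some $v\in[-L,L]$,
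\[
|r(x)-r(0)-vx|\le L|x|^\beta\qquad(|x|\le1).
\]
Here $\kappa(\beta)=\beta/(2\beta+1)$. For $\beta<b_2$, set
\[
\delta_n(\beta)=L^{1/(2\beta+1)}\left(\frac{2(\beta+1)(b_2-\beta)}{\beta^2(2b_2+1)}\,\frac{\ln n}{n}\right)^{\kappa(\beta)}.
\]
We compare all the estimators that have the right polynomial rate on the smoothest class:
\begin{equation}\label{e:top}
\sup_{r\in\cT(b_2)}\E_r\big(\hat r_n-r(0)\big)^2\le n^{-2\kappa(b_2)+o(1)} .
\end{equation}

\begin{theor}[Exact adaptive risk]\label{t:sharp} \mbox{}
\begin{enumerate}
\item There is a randomized recursive estimator, with known horizon and memory $O(\ln n)$, that satisfies \eqref{e:top} and, for every $\beta\in[b_0,b_1]$,
\[
\lim_{n\to\infty}\ \delta_n(\beta)^{-2}\sup_{r\in\cT(\beta)}\E_r\big(\hat r_n-r(0)\big)^2=1 .
\]
\item For every estimator satisfying \eqref{e:top}, recursive or not, the lower limit of this quantity is at least $1$.
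\end{enumerate}
\end{theor}

Part 2, and the optimal kernels used for Part 1, follow the approach of Lepski and Spokoiny (1997) in the white noise model. What is new is that a fixed number of registers suffices. This number depends only on $b_0,b_1,b_2$ and $L$, and we have not tried to make it small. We do not know whether Theorem~\ref{t:sharp} remains true when the horizon is unknown.

\section{Outlines of the proofs}\label{s:out}

From now on $n$ is large. The letters $C,c$ denote positive constants that do not depend on $n$, $\beta$ or the law of the data, and $\asymp$ means equality up to such constants. We write $\|\cdot\|_2$ for the $L^2$ norm of a random variable.

\subsection{Construction of the estimator and upper bounds}\label{s:up}

We first assume that the horizon $n$ is known. The \emph{level} of an index $k\in\N^s$ is $|k|=\sum d_ik_i$. Set $\cI=\{k:|k|\le\log_2n\}$ and $\nu=\#\cI$, so that $\nu\asymp(\ln n)^s$. The observations are read in consecutive \emph{batches} of size $u\le n$.

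Under (A2)$i)$, let $\theta$ denote either $r(0)f(0)$ or $f(0)$. Under (A2)$ii)$, let $\theta=r(0)$. The next two lemmas are a pointwise form of the tensor product expansion used by Neumann (2000).

\begin{lemma}[Expansion of the target]\label{l:exp}
One can write $\theta=\sum_{k\in\N^s}c_k$ with $|c_k|\le C2^{-\max_ik_i\beta_i}$. For each $k\in\cI$ there is a statistic $\xi_k$, computed recursively from one batch with $O(\ln n)$ bits, such that
\[
\E(\xi_k-c_k)^2\le\sigma_k^2,\qquad\mbox{where }\ \sigma_k=A\,(2^{|k|}/u)^{1/2}
\]
and $A$ is a known constant. The values of $\xi_k$ are multiples of $1/(nu)$ in $[-n^2,n^2]$.
\end{lemma}

The three following lemmas use only the conclusions of Lemma~\ref{l:exp}.

\begin{lemma}[Risk of the oracle]\label{l:sum}
Set $R=\sum_{k\in\cI}\min(|c_k|,\sigma_k)$. Then $R+\sum_{k\notin\cI}|c_k|\le Cu^{-\kappa(\beta)}$.
\end{lemma}

\paragraph{The test of an index.} A counter starts at $2$. After each new batch, it increases by $1$ if $|\xi_k|>5\sigma_k$, and decreases by $1$ otherwise. The index $k$ is \emph{dismissed} when the counter reaches $0$. Let $\tau_k\le\infty$ be the number of batches that this takes on an infinite stream.

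\begin{lemma}[Behaviour of the test]\label{l:test} \mbox{}
\begin{enumerate}
\item If $|c_k|\le\sigma_k$, then $\E\,2^{\tau_k}\le9$.
\item If $|c_k|\ge10\sigma_k$, then $\bP(\tau_k<\infty)\le25(\sigma_k/c_k)^4$.
\item In all cases, $|c_k|\,\bP(\tau_k<\infty)^{1/2}\le10\min(|c_k|,\sigma_k)$.
\end{enumerate}
\end{lemma}

Fix an integer $m\in[1,\nu]$ and a number $\eta\in[1/n,1/\ln n]$. The estimator $\hat\theta$ is computed in two stages.

\paragraph{Stage 1: the scan.} List $\cI$ by nonincreasing level, and deal the list cyclically into $m$ queues. The queues work in parallel on the same batches. Each queue tests its first index until it is dismissed, then its second index, and so on. Stop after
\[
J_1=4\lceil\nu/m\rceil+\lceil\log_2(m/\eta)\rceil
\]
batches. Let $\hat\ell$ be the highest level of an index that has not been dismissed, with $\max\emptyset=-\infty$.

\paragraph{Stage 2: the summation.} Set $p=\lceil2\log_2\nu\rceil$, start an accumulator at $0$, and treat the following indices, $m$ at a time, on new batches.
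\begin{itemize}
\item If $|k|\le\hat\ell-p$, compute $\xi_k$ on one batch and add it to the accumulator.
\item If $\hat\ell-p<|k|\le\hat\ell$, restart the test of $k$ and run it for $p$ batches. If it does not dismiss $k$, compute $\xi_k$ on one more batch and add it to the accumulator.
\end{itemize}
The final value of the accumulator is $\hat\theta$.

\medskip
A level contains at most $(1+\log_2n)^{s-1}$ indices. Hence Stage 2 takes at most
\[
J_2=\lceil\nu/m\rceil+(p+1)\big\lceil p(1+\log_2n)^{s-1}/m\big\rceil
\]
batches. We choose $u=\lfloor n/(J_1+J_2)\rfloor$. Since $p^2(\ln n)^{s-1}\le C\nu$ and $p+\ln m\le C\ln\ln n$, we get
\begin{equation}\label{e:u}
n/u\le C\big(\ln(1/\eta)+\nu/m\big).
\end{equation}
The state consists of $m$ indices, $m$ counters, $m$ statistics under computation, the level $\hat\ell$ and the accumulator. It takes $O(m\ln n)$ bits, and each observation updates $O(m)$ running sums.

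\begin{lemma}[Oracle inequality]\label{l:or}
Let $\ell^\circ=\max\{|k|:k\in\cI,\ |c_k|>\sigma_k\}$ and $\Omega=\{\hat\ell\le\ell^\circ\}$. Then
\[
\bP(\Omega^c)\le\eta\qquad\mbox{and}\qquad\Big\|\Big(\hat\theta-\sum_{k\in\cI}c_k\Big)\1_\Omega\Big\|_2\le24R .
\]
\end{lemma}

\paragraph{Proof of Parts 1 of Theorems~\ref{t:mse} and~\ref{t:weak}.}
Under (A2)$ii)$, let $\hat r$ be the projection of $\hat\theta$ on $[-L,L]$. Under (A2)$i)$, run the procedure for both targets in parallel, and call $\hat g$ and $\hat f$ the estimates of $r(0)f(0)$ and $f(0)$. Let $\hat r$ be the projection of $\hat g/\hat f$ on $[-L,L]$, with $\hat r=0$ if $\hat f\le0$. Separating the cases $\hat f\ge f(0)/2$ and $\hat f<f(0)/2$ gives
\[
|\hat r-r(0)|\le\frac{2|\hat g-r(0)f(0)|+4L|\hat f-f(0)|}{f(0)} .
\]
In both cases we round $\hat r$ towards $0$ to a multiple of $1/n$.

The whole procedure uses at most $C_1m\ln n$ bits for some constant $C_1$. Take $C_0=2C_1$ and $m=\min\{\nu,\lfloor M_n/(C_0\ln n)\rfloor\}$. By \eqref{e:u} and Lemmas~\ref{l:sum} and~\ref{l:or}, there is an event $\Omega'$ of probability at least $1-2\eta$ such that
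\[
\E\big[(\hat r-r(0))^2\1_{\Omega'}\big]\le C\left(\frac{\ln(1/\eta)+(\ln n)^{s+1}/M_n}{n}\right)^{2\kappa(\beta)}.
\]
Since $|\hat r-r(0)|\le2L$ and $2\kappa(\beta)<1$, the choice $\eta=1/n$ gives the bound of Theorem~\ref{t:mse}. The choice $\eta=1/\ln n$ and Markov's inequality give that of Theorem~\ref{t:weak}.

It remains to remove the horizon. For each large $j$, run the procedure with horizon $2^j$ on the observations $2^j+1,\ldots,2^{j+1}$. At every time, output the result of the last completed run; it is stored in the unused half of the memory. At time $n$ this result comes from a horizon between $n/4$ and $n/2$. By (A3), only the constants change. \hfill$\Box$

\subsection{Lower bounds}

We first work with independent observations $\zeta_1,\zeta_2,\ldots$ of law $\mathcal N(\mu,I_D)$, and denote the probability by $\bQ_\mu$. An \emph{$M$-bit algorithm} is a recursion $S_t=F_t(S_{t-1},\zeta_t,U_t)$ with a fixed initial state and at most $2^M$ states at each time.

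\begin{lemma}[Information kept in memory]\label{l:ent}
For every $M$-bit algorithm and every $T\ge64$, we have, under $\bQ_0$,
\[
\E\,\big|\E(\zeta_1+\cdots+\zeta_T\,|\,S_T)\big|^2\le\frac{9TM+3D\sqrt T}{\ln T}.
\]
\end{lemma}

Wu, Wang and Deng (2026) obtain a bound of order $T(M+D)/\ln T$, and our proof uses the same smoothed entropy as theirs. We need the smaller term $D\sqrt T$ because, when $s\ge2$, our dimension $D$ may be much larger than $M$.

\begin{lemma}[Detection of a mean of unknown direction]\label{l:det}
Let $T\ge64$, $N=T^2$ and $0<\Lambda\le T$. Let $\mu$ be a random vector of $\R^D$ such that $N|\mu|^2\le\Lambda$ and $N\,\E\mu\mu^\top\preceq(\Lambda/\nu)I_D$. If the event $\cA$ is determined by the state $S_N$ of an $M$-bit algorithm, then $\E\,\bQ_\mu(\cA)$ is at most each of the three quantities
\[
\big(\bQ_0(\cA)e^\Lambda\big)^{1/2},\qquad
\bQ_0(\cA)+\Big(\frac{\Lambda e^\Lambda}{\sqrt\nu}\Big)^{1/2},\qquad
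\bQ_0(\cA)+3\Big(\frac{\Lambda(18M+6D/\sqrt T)}{\nu\ln T}+\frac{2\Lambda^2}{T}\Big)^{1/2}.
\]
\end{lemma}

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to the $L^2$ space of the uniform law on $Q$.

\begin{lemma}[The alternatives]\label{l:alt}
There is a constant $C_2$ with the following property. Let $a\in(0,1]$ be small enough, let $n$ be large, and let $1\le\lambda\le3(\ln n)^{s+1}$. There are functions $r_\beta\in\cH(\beta)$, $\beta\in B'$, which span a space of dimension $D\le C\nu$ and satisfy, for every $g\in L^2$,
\[
r_\beta(0)=\sup|r_\beta|=a(\lambda/n)^{\kappa(\beta)},\qquad n\|r_\beta\|^2\le C_2a^2\lambda,\qquad
\frac n{|B'|}\int_{B'}\langle r_\beta,g\rangle^2d\beta\le\frac{C_2a^2\lambda}{\nu}\|g\|^2 .
\]
\end{lemma}

\paragraph{Proof of Theorem~\ref{t:low}.}
Apply Lemma~\ref{l:alt} with $\lambda=\lambda_n^*$. Let $\psi=(\psi_1,\ldots,\psi_D)^\top$ be an orthonormal basis of the space spanned by the $r_\beta$. Set $\kappa_0=\min_{B'}\kappa$, $T=\lfloor n^{\kappa_0/2}\rfloor$, $N=T^2$ and, in this proof, $u=\lceil n/N\rceil$. By freezing its state after time $n$, we may assume that the estimator reads $N$ batches of size $u$. Set $\mu_\beta=\sqrt u\,(\langle r_\beta,\psi_j\rangle)_{j\le D}$.

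We simulate a batch from one vector $\zeta$ of law $\mathcal N(\mu_\beta,I_D)$. Draw $X_1,\ldots,X_u$ uniformly, and let $\Psi$ be the $u\times D$ matrix with entries $\psi_j(X_t)/\sqrt u$. Write its polar decomposition as $\Psi=O\Sigma^{1/2}$, with $\Sigma=\Psi^\top\Psi$ and $O^\top O=I_D$. As the vector of responses, take $O\zeta+(I_u-OO^\top)G$, where $G$ is an independent standard Gaussian vector. This construction does not use $\beta$.

Given the design, the simulated responses have law $\mathcal N(O\mu_\beta,I_u)$, while the true ones have law $\mathcal N(\Psi\mu_\beta,I_u)$. The Kullback divergence between the two batches is thus
\[
\tfrac12\E|(\Sigma^{1/2}-I_D)\mu_\beta|^2\le\tfrac12\E|(\Sigma-I_D)\mu_\beta|^2\le\tfrac12\E\big[|\psi(X)|^2r_\beta(X)^2\big]\le\tfrac12D(\lambda/n)^{2\kappa_0}.
\]
The second inequality holds because $\Sigma\mu_\beta=u^{-1/2}\sum_t\psi(X_t)r_\beta(X_t)$ has mean $\mu_\beta$. The total divergence over the $N\le n^{\kappa_0}$ batches tends to $0$, and the simulation is exact when the mean is $0$. Feeding the simulated batches to the estimator gives an $M_n$-bit algorithm. By Pinsker's inequality, the event $\cA=\{|\hat r_n|>n^{-\kappa'}\}$ satisfies
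\[
\bQ_0(\cA)=\eta_n,\qquad\sup_{\beta\in B'}|\bQ_{\mu_\beta}(\cA)-\bP_{r_\beta}(\cA)|\to0 .
\]

Let $\beta$ be uniform on $B'$. Since $Nu\le2n$, Lemma~\ref{l:det} applies with $\Lambda=2C_2a^2\lambda_n^*$. Thus $\Lambda$ is at most $6C_2a^2$ times the largest of the three terms of $\lambda_n^*$. Take $a$ such that $6C_2a^2\le1/4$.
\begin{itemize}
\item If the first term is the largest, the first bound of Lemma~\ref{l:det} is at most $\eta_n^{3/8}=o(1)$.
\item If the second term is the largest, then $e^\Lambda\le(\ln n)^{1/4}$, and the second bound is $o(1)$.
\item If the third term is the largest, then $\Lambda M_n/(\nu\ln T)\le Ca^2$, and the third bound is at most $Ca+o(1)$.
\end{itemize}
For $a$ small and $n$ large, the average of $\bP_{r_\beta}(\cA)$ is therefore at most $\eps$. Outside $\cA$, the error is at least $r_\beta(0)-n^{-\kappa'}\ge\frac a2(\lambda_n^*/n)^{\kappa(\beta)}$. The argument treats each $n$ separately, so it applies along subsequences. \hfill$\Box$

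\paragraph{Proof of Parts 2 of Theorems~\ref{t:mse} and~\ref{t:weak}.}
Take $B'=[b_0,(b_0+b_1)/2]^s$ and $\max_{B'}\kappa<\kappa'<\kappa(b_1,\ldots,b_1)$. In Theorem~\ref{t:mse}, suppose that $\lambda'_n/\lambda_n\to0$ along a subsequence. The hypothesis for $\beta=(b_1,\ldots,b_1)$ and Markov's inequality give $\eta_n\le n^{-c}$ along this subsequence, so that $\lambda_n^*\ge c\lambda_n$.

Apply Theorem~\ref{t:low} with $\eps=1/4$. For each large $n$ of the subsequence, the integrand is at least $1/2$ on a set of volume at least $|B'|/2$. Some fixed $\beta$ belongs to infinitely many of these sets. Its maximal risk is then at least $c(\lambda_n/n)^{2\kappa(\beta)}$ for infinitely many $n$ of the subsequence, a contradiction.

In Theorem~\ref{t:weak}, if $\lambda'_n/\tilde\lambda_n\to0$ along a subsequence, then \eqref{e:weak} gives $\eta_n\to0$ along it. Since $\lambda_n^*\ge\tilde\lambda_n$, the same argument contradicts \eqref{e:weak}. \hfill$\Box$

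\subsection{The exact constant}

For $b<b_2$, set
\[
\Lambda_b=4\big(\kappa(b_2)-\kappa(b)\big)\ln n,\quad h_b=\Big(\frac{\delta_n(b)}L\Big)^{1/b},\quad
\varphi_b(x)=\big(\delta_n(b)-L|x|^b\big)_+,\quad w_b=\frac{\varphi_b}{\E\varphi_b(X)},
\]
and $t_b=2\kappa(b)\delta_n(b)$. Direct integration gives
\begin{equation}\label{e:id}
n\,\E\varphi_b(X)^2=\frac{2b^2\,n\,\delta_n(b)^2h_b}{(b+1)(2b+1)}=\Lambda_b,\qquad
\frac{nt_b^2}{\E w_b(X)^2}=\Lambda_b,\qquad
\E\big[w_b(X)|X|^b\big]=\frac{h_b^b}{2b+1}.
\end{equation}

\paragraph{Proof of Part 2 of Theorem~\ref{t:sharp}.}
Let $0<\eps<1/2$, $r=(1-\eps)\varphi_\beta\in\cT(\beta)$ and $\cA=\{|\hat r_n|>\eps\delta_n(\beta)\}$. By \eqref{e:top}, $\bP_0(\cA)\le\exp(-\Lambda_\beta/2+o(\ln n))$. Under $\bP_r$, the log-likelihood ratio with respect to $\bP_0$ has mean $(1-\eps)^2\Lambda_\beta/2$ and variance $O(\ln n)$. Hence
\[
\bP_r(\cA)\le e^{(1-\eps)\Lambda_\beta/2}\,\bP_0(\cA)+o(1)\to0 .
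\]
The risk at $r$ is thus at least $(1-2\eps)^2\delta_n(\beta)^2(1-o(1))$, and $\eps$ is arbitrary. \hfill$\Box$

\paragraph{The estimator.}
The construction rests on the following observation. A peak of height $(1+x)\delta_n(\beta)$ needs to be detected only with probability $1-(1+x)^{-2}\le2x$. It can still be confirmed after a fraction of order $x$ of the sample has been spent searching for it. In that time, a scan started at a random level finds it with probability of order $x$. A bounded number of such scans should therefore suffice for all small $x$ at once.

Let $\theta_j=\E[2^jY\1_{|X|\le2^{-j}}]$ be the mean of $r$ on $[-2^{-j},2^{-j}]$. Set $\theta_{-1}=0$ and $c_j=\theta_j-\theta_{j-1}$. We estimate these numbers by the corresponding empirical means $\hat\theta_j$ and $\xi_j$. On $\cT(\beta)$,
\begin{equation}\label{e:bias}
|\theta_j-r(0)|\le L2^{-j\beta},\qquad|c_j|\le C2^{-j\beta}.
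\end{equation}
All the summands below are rounded to multiples of $1/n$. This changes each average by at most $1/n$, which is negligible in all our bounds. We output $0$ if some $|Y_t|$ exceeds $n$. This keeps every stored number on $O(\ln n)$ bits and changes the risk by $O(1/n)$, so we ignore it in the analysis. The bounds on $c_j$ and $\E(\xi_j-c_j)^2$ in Lemma~\ref{l:exp} hold, and Lemmas~\ref{l:sum}--\ref{l:or} apply.

Set $q=\lceil(\ln\ln n)^{1/3}\rceil$, so that $2^{q^2}=(\ln n)^{o(1)}$. A \emph{short block} consists of $\lfloor n/q\rfloor$ consecutive observations. The last short block is set aside. On the other observations we run in parallel a main scan and $m_0$ probes.

The \emph{main scan} is Stage 1 of Section~\ref{s:up}, with $m=1$, $\eta=1/n$ and $u=\lfloor n/(2J_1)\rfloor$. It returns $\hat\ell$, which we replace by $0$ if it equals $-\infty$.

A \emph{probe} depends on a constant $W$ and performs three steps. It gives up if one of them is impossible.
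\begin{enumerate}
\item It draws a level uniformly in $\{0,\ldots,\lfloor\log_2n\rfloor\}$, independently of everything else. From there it tests the levels in decreasing order, with batches of size $\lceil Wn/\ln n\rceil$. It stops at the first level $\ell$ that is not dismissed within $\lceil\sqrt{\ln n}\rceil$ batches.
\item On the next short block, it computes $z=\hat\theta_{\ell-4q}$ and $z'=\hat\theta_{\ell+q}$. It finds $b\in[b_0/2,(b_1+b_2)/2]$ such that $\delta_n(b)=|z-z'|$, and checks that $2^{-q}\le2^\ell h_b\le2^q$.
\item On all the remaining observations before the last short block, it computes $\Xi=n^{-1}\sum_t(Y_t-z)w_b(X_t)$. It \emph{certifies} $\ell$ if $|\Xi|\ge t_b$.
\end{enumerate}
On the interval of Step 2, the derivative of $-\ln\delta_n(b)$ is $\asymp\ln n$. Hence $b$ is determined by $z$ and $z'$, and need not be stored.

Let $\tilde\ell$ be the maximum of $\hat\ell$ and of the certified levels. Draw an independent integer $\chi$ uniformly in $[q^2,2q^2]$. Compute $\hat\theta_{\tilde\ell+\chi}$ on the last short block, and let $\hat r_n$ be its projection on $[-L,L]$. The memory used is $O(m_0\ln n)$.

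\paragraph{Proof of Part 1 of Theorem~\ref{t:sharp}.}
Let $\beta\in[b_0,b_1]\cup\{b_2\}$. All the remainders below are uniform in $r\in\cT(\beta)$. Set
\[
\vs_j=\Big(\frac{2^j\ln n}n\Big)^{1/2},\qquad j^*=\Big\lfloor\frac{\log_2(n/\ln n)}{2\beta+1}\Big\rfloor,\qquad\vs=\vs_{j^*},\qquad j_1=j^*-5q .
\]
Then $\vs\asymp2^{-\beta j^*}\asymp(\ln n/n)^{\kappa(\beta)}$, and $\vs\asymp\delta_n(\beta)$ if $\beta\le b_1$. In the main scan, $\sigma_j\asymp\vs_j$.

\begin{lemma}[Variance]\label{l:var}
For fixed $W$ and $m_0$, we have $\E\big[q\,2^{\tilde\ell+2q^2}/n\big]\le o(\vs^2)+n^{-2\kappa(b_2)+o(1)}$.
\end{lemma}

\begin{lemma}[Probability of missing a peak]\label{l:miss}
The constants $W$ and $m_0$ can be chosen so that, for every $\beta\in[b_0,b_1]$,
\[
\big(\theta_{j_1}-r(0)\big)^2\,\bP_r(\tilde\ell<j_1)\le(1+o(1))\,\delta_n(\beta)^2 .
\]
\end{lemma}

On a short block, $\E(\hat\theta_j-\theta_j)^2\le Cq2^j/n$. The stochastic error of the final estimate is therefore controlled by Lemma~\ref{l:var}. The bias satisfies
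\[
|\theta_{\tilde\ell+\chi}-r(0)|\le V:=\sum_{j>\hat\ell}|c_j| .
\]
Every level in $(\hat\ell,\log_2n]$ has been dismissed by the main scan. Lemma~\ref{l:test}(3) and Lemma~\ref{l:sum} thus give $\|V\|_2\le C\vs$. With $\beta=b_2$, this proves \eqref{e:top}.

For $\beta\le b_1$, we bound the bias more precisely on three events.
\begin{itemize}
\item If $\tilde\ell+\chi>j^*+q$, the bias is $o(\vs)$ by \eqref{e:bias}.
\item Given $(\tilde\ell,V)$, the event $j_1<\tilde\ell+\chi\le j^*+q$ has probability at most $6/q$. It contributes $o(\vs)$ to the $L^2$ norm of the bias.
\item If $\tilde\ell+\chi\le j_1$, then $\tilde\ell<j_1$, and the bias is at most $|\theta_{j_1}-r(0)|+\sum_{\hat\ell<j\le j_1}|c_j|$. By Lemma~\ref{l:test}(3), the $L^2$ norm of the last sum is at most $10\sum_{j\le j_1}\sigma_j=o(\vs)$.
\end{itemize}
Together with Lemma~\ref{l:var}, this gives
\[
\|\hat r_n-r(0)\|_2\le|\theta_{j_1}-r(0)|\,\bP_r(\tilde\ell<j_1)^{1/2}+o(\delta_n(\beta)).
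\]
Lemma~\ref{l:miss} bounds the upper limit by $1$, and Part 2 bounds the lower limit. \hfill$\Box$

\section{Proof of Lemmas}\label{s:lem}

\subsection{Proof of Lemma~\ref{l:exp}}

For a real random variable $Z$, let $\bar Z$ be $Z$ rounded towards $0$ to a multiple of $1/n$ if $|Z|\le n^2$, and let $\bar Z=0$ otherwise. Suppose that $\E Z^2\le C2^{|k|}$ with $k\in\cI$. Then $|\E\bar Z-\E Z|\le1/n+\E Z^2/n^2\le C/n$. Since $|\bar Z|\le|Z|$, the mean of $u$ copies of $\bar Z$ estimates $\E Z$ with mean square error at most $C2^{|k|}/u$. We call it the \emph{rounded mean} of $Z$. It is computed by a running sum on $O(\ln n)$ bits.

\paragraph{Case (A2)$i)$.}
Let $K_i$ be a bounded kernel supported in $[-1,1]^{d_i}$, with integral $1$ and vanishing moments of orders $1$ to $\lceil b_1\rceil$. Set $K_{i,j}(y)=2^{jd_i}K_i(2^jy)$ for $j\ge0$, $K_{i,-1}=0$, and
\[
\omega_k(x)=\prod_{i=1}^s\big(K_{i,k_i}-K_{i,k_i-1}\big)(x^{(i)}).
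\]
Let $g=rf$ or $g=f$, and $c_k=\int\omega_kg$. By Leibniz's rule, $g/C\in\cH(\beta)$.

If $k_i\ge1$, the $i$th factor of $\omega_k$ annihilates the Taylor polynomial of $g$ in $x^{(i)}$. All the factors have bounded $L^1$ norms, so $|c_k|\le C2^{-k_i\beta_i}$. This also holds trivially if $k_i=0$. The series $\sum c_k$ thus converges absolutely. Its sum over $\{0,\ldots,j\}^s$ is $\int g\prod_iK_{i,j}$, which tends to $g(0)$. Finally $\int\omega_k^2\le C2^{|k|}$, so we take for $\xi_k$ the rounded mean of $Y\omega_k(X)$ or of $\omega_k(X)$.

\paragraph{Case (A2)$ii)$.}
Here $k\in\N$ and $|k|=dk$. Let $\Phi$ be the vector of the monomials of degree at most $\lceil b_1\rceil$, the first of them being $1$. Set
\[
\Phi_k(x)=\Phi(2^kx)\1_{2^kx\in Q},\qquad\Sigma_k=2^{dk}\E\big[\Phi_k(X)\Phi_k(X)^\top\big],\qquad v_k=2^{dk}\E\big[Y\Phi_k(X)\big].
\]
The bounds on $f$ give $\Sigma_k\succeq cI$, and $\pi_k=\Sigma_k^{-1}v_k$ lies in a ball of known radius $C_3$. Write the Taylor polynomial of $r$ at $0$ as $\pi^\top\Phi(2^kx)$. Then $|v_k-\Sigma_k\pi|\le C2^{-k\beta}$. Hence the first coordinate $\theta_k$ of $\pi_k$ satisfies $|\theta_k-r(0)|\le C2^{-k\beta}$. We take $c_k=\theta_k-\theta_{k-1}$, with $\theta_{-1}=0$.

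Let $\hat\Sigma_k$ and $\hat v_k$ be the rounded means, and let $\hat\pi_k$ be the minimizer of least norm of $|\hat\Sigma_k\pi-\hat v_k|$ on $\{|\pi|\le C_3\}$. Then
\[
c|\hat\pi_k-\pi_k|\le|\Sigma_k\hat\pi_k-v_k|\le2\big(C_3\|\hat\Sigma_k-\Sigma_k\|_{\rm op}+|\hat v_k-v_k|\big).
\]
So $\E|\hat\pi_k-\pi_k|^2\le C2^{dk}/u$. We take for $\xi_k$ the first coordinate of $\hat\pi_k-\hat\pi_{k-1}$ (with $\hat\pi_{-1}=0$), rounded to a multiple of $1/n$. \hfill$\Box$

\subsection{Proof of Lemma~\ref{l:sum}}

If $k\notin\cI$, then $\sigma_k\ge A$, so that $|c_k|\le C\min(|c_k|,\sigma_k)$. It is thus enough to bound the sum of $\min(|c_k|,\sigma_k)$ over $\N^s$. Set $\gamma=\sum d_i/\beta_i$, $\kappa=1/(2+\gamma)$ and $j_0=\lceil\kappa\log_2u\rceil$. For $\eps\in\{\kappa,1\}$, a product of geometric sums gives
\[
\sum_{k:\ \max_ik_i\beta_i<j+1}2^{\eps|k|/2}\le C2^{\eps\gamma j/2}.
\]
The indices with $\max_ik_i\beta_i<j_0$ therefore contribute at most $Cu^{-1/2}2^{\gamma j_0/2}\le Cu^{-\kappa}$. For those with $j\le\max_ik_i\beta_i<j+1$, we use $\min(|c_k|,\sigma_k)\le|c_k|^{1-\kappa}\sigma_k^\kappa$. They contribute at most
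\[
C2^{-(1-\kappa)j}u^{-\kappa/2}2^{\kappa\gamma j/2}=Cu^{-\kappa/2}2^{-j/2}.
\]
The sum of these bounds over $j\ge j_0$ is at most $Cu^{-\kappa}$. \hfill$\Box$

\subsection{Proof of Lemma~\ref{l:test}}

Let $N_t$ be the value of the counter after $t$ batches. If $|c_k|\le\sigma_k$, Chebyshev's inequality bounds the probability of an upward step by $1/16$. Since $2(3\cdot\frac1{16}+\frac13\cdot\frac{15}{16})=1$, the process $2^t3^{N_t}$ is a supermartingale. Thus $\E\,2^{\tau_k\wedge t}\le9$ for all $t$, which gives Part 1.

If $|c_k|\ge10\sigma_k$, a downward step requires $|\xi_k-c_k|\ge|c_k|/2$. Its probability $\rho$ is at most $4\sigma_k^2/c_k^2\le1/25$. The gambler's ruin formula gives $\bP(\tau_k<\infty)=(\rho/(1-\rho))^2\le25(\sigma_k/c_k)^4$. Part 3 follows from Part 2 when $|c_k|\ge10\sigma_k$, and is trivial otherwise. \hfill$\Box$

\subsection{Proof of Lemma~\ref{l:or}}

Each test starts at a stopping time, so Lemma~\ref{l:test} holds conditionally on the past. In each queue the indices of level above $\ell^\circ$ come first, and they satisfy $|c_k|\le\sigma_k$. The total time $\tau$ needed to dismiss them satisfies $\E2^\tau\le9^{\lceil\nu/m\rceil}$. A union bound over the queues gives
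\[
\bP(\Omega^c)\le m\,9^{\lceil\nu/m\rceil}\,2^{-J_1}\le\eta .
\]

All the indices of $\cI$ with level above $\hat\ell$ have been dismissed in Stage 1. By Minkowski's inequality and Lemma~\ref{l:test}(3),
\[
\Big\|\sum_{k\in\cI,\ |k|>\hat\ell}|c_k|\Big\|_2\le\sum_{k\in\cI}|c_k|\,\bP(\tau_k<\infty)^{1/2}\le10R .
\]

Now condition on Stage 1, and assume that $\Omega$ holds. Every index with $|k|\le\hat\ell$ then satisfies $\sigma_k\le R$, because some index $k'$ of level $\ell^\circ$ contributes $\sigma_{k'}\ge\sigma_k$ to $R$. If $|k|\le\hat\ell-p$, we even have $\|\xi_k-c_k\|_2\le\sigma_k\le2^{-p/2}R\le R/\nu$.

If $\hat\ell-p<|k|\le\hat\ell$, the error on $c_k$ is $(\xi_k-c_k)\1_{\tau_k>p}-c_k\1_{\tau_k\le p}$. Here $\tau_k$ refers to the restarted test, and is independent of $\xi_k$. The $L^2$ norm of this error is at most
\[
\sigma_k\bP(\tau_k>p)^{1/2}+10\min(|c_k|,\sigma_k).
\]
If $|c_k|>\sigma_k$, the first term is at most $\min(|c_k|,\sigma_k)$. Otherwise it is at most $3\cdot2^{-p/2}\sigma_k\le3R/\nu$, by Lemma~\ref{l:test}(1). The total error of Stage 2 thus has conditional $L^2$ norm at most $11R+3R$. Adding the term $10R$ completes the proof. \hfill$\Box$

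\subsection{Proof of Lemma~\ref{l:ent}}

Set $Z_t=\E(\zeta_1+\cdots+\zeta_t|S_t)$. Since $(\zeta_{t+1},U_{t+1})$ is independent of the past, $Z_{t+1}=\E(Z_t+\zeta_{t+1}|S_{t+1})$. The vector $e_t=Z_t+\zeta_{t+1}-Z_{t+1}$ therefore satisfies $\E(e_t|S_{t+1})=0$, and
\[
g_t:=\E|Z_{t+1}|^2-\E|Z_t|^2=D-\E|e_t|^2 .
\]
Let $G$ be an independent standard Gaussian vector, and let $\mathsf h$ denote differential entropy. For $v>0$, set
\[
H_t(v)=\mathsf h(Z_t+\sqrt v\,G)-\tfrac D2\ln(2\pi ev).
\]
This is the mutual information between $Z_t$ and $Z_t+\sqrt v\,G$, so $0\le H_t(v)\le M\ln2$.

Let $\phi$ be the density of $P=Z_{t+1}+\sqrt v\,G$. It is a finite Gaussian mixture, and $\ln\phi(y)+|y|^2/(2v)$ is convex. Hence
\[
-\ln\phi(P+e_t)\le-\ln\phi(P)-\nabla\ln\phi(P)\cdot e_t+|e_t|^2/(2v).
\]
The middle term has mean $0$, because $\E(e_t|S_{t+1},G)=0$. By Gibbs' inequality, the mean of the left side is at least $\mathsf h(P+e_t)$. Moreover, $P+e_t$ has the law of $Z_t+\sqrt{v+1}\,G$. We obtain
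\[
H_t(v+1)+\frac D2\ln\Big(1+\frac1v\Big)\le H_{t+1}(v)+\frac{D-g_t}{2v}.
\]
Since $\ln(1+1/v)\ge1/v-1/(2v^2)$, it follows that
\[
\frac{g_t}{2v}\le H_{t+1}(v)-H_t(v+1)+\frac D{4v^2}.
\]
Sum this over $0\le t<T$ and over the integers $v$ from $v_0=\lceil\sqrt T\rceil$ to $T$. After cancellation, at most $2T$ entropy terms with a positive sign remain, namely those with $v=v_0$ or $t+1=T$. Therefore
\[
\E|Z_T|^2\sum_{v=v_0}^T\frac1{2v}\le2TM\ln2+\frac{DT}{2v_0}.
\]
For $T\ge64$ we have $\sum_{v=v_0}^T1/v\ge\ln(\sqrt T/2)\ge\frac13\ln T$, and the lemma follows. \hfill$\Box$

\subsection{Proof of Lemma~\ref{l:det}}

The likelihood ratio of $\bQ_\mu$ with respect to $\bQ_0$ has second moment $e^{N|\mu|^2}\le e^\Lambda$. The first bound follows from the Cauchy--Schwarz inequality.

Let $\mu'$ be an independent copy of $\mu$. The $\chi^2$ divergence of the mixture $\E\bQ_\mu$ from $\bQ_0$ is
\[
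\E e^{N\mu\cdot\mu'}-1\le e^\Lambda\big(\E(N\mu\cdot\mu')^2\big)^{1/2}\le\Lambda e^\Lambda/\sqrt\nu .
\]
This gives the second bound.

For the third, cut the stream into $T$ blocks of length $T$. Let $\bar\zeta_i$ be the sum of the observations of block $i$, and let $S^i=S_{iT}$. For fixed $\mu$, the sequence $(S^i)$ is a Markov chain. The likelihood ratio of its $i$th transition is
\[
\rho_i=\E_0\big[\exp(\mu\cdot\bar\zeta_i-T|\mu|^2/2)\,\big|\,S^{i-1},S^i\big].
\]
Set $V_\mu=\sum_{i=1}^T\E_0(\rho_i-1)^2$. We first bound the total variation distance in terms of $V_\mu$; this step plays the role of the Hellinger inequality of Jayram (2009) in Braverman et al.\ (2016).

The product $\Pi_i=\rho_1\cdots\rho_i$ is a $\bQ_0$-martingale. Let $\tau$ be the first $i$ such that $|\Pi_i-1|>1/2$. Before $\tau$ we have $\Pi_i\le3/2$, so $\E_0(\Pi_{\tau\wedge T}-1)^2\le\frac94V_\mu$. Moreover $(1-\Pi_T)_+\le2|\Pi_{\tau\wedge T}-1|$. Hence
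\begin{equation}\label{e:tv}
\bQ_\mu(\cA)-\bQ_0(\cA)\le\E_0(1-\Pi_T)_+\le3\sqrt{V_\mu}.
\end{equation}

Set $y=T|\mu|^2\le\Lambda/T\le1$. Under $\bQ_0$, the variable $\exp(\mu\cdot\bar\zeta_i-y/2)-1-\mu\cdot\bar\zeta_i$ has second moment $e^y-1-y\le y^2$. With $Z^i=\E_0(\bar\zeta_i|S^{i-1},S^i)$, we get
\[
\E_0(\rho_i-1)^2\le2\,\E_0(\mu\cdot Z^i)^2+2\Lambda^2/T^2 .
\]
The vector $Z^i$ does not depend on $\mu$, and Lemma~\ref{l:ent} applies to it conditionally on $S^{i-1}$. Averaging over $\mu$ and summing over $i$ gives
\[
\E V_\mu\le T\cdot\frac{2\Lambda}{\nu T^2}\cdot\frac{9TM+3D\sqrt T}{\ln T}+\frac{2\Lambda^2}T .
\]
The third bound follows from \eqref{e:tv} and Jensen's inequality. \hfill$\Box$

\subsection{Proof of Lemma~\ref{l:alt}}

Let $\varphi$ be a $C^\infty$ function supported in $Q$, with $0\le\varphi\le\varphi(0)=1$. For $k\in\N^s$, set $\varphi_k(x)=\varphi(2^{k_1}x^{(1)},\ldots,2^{k_s}x^{(s)})$. Define
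\[
\rho_\beta=(\lambda/n)^{\kappa(\beta)},\qquad k_i(\beta)=\big\lfloor\beta_i^{-1}\log_2(1/\rho_\beta)\big\rfloor,\qquad r_\beta=a\rho_\beta\,\varphi_{k(\beta)} .
\]
The H\"older norm of $r_\beta$ in the $i$th group is at most $Ca\rho_\beta2^{k_i(\beta)\beta_i}\le Ca$. Thus $r_\beta\in\cH(\beta)$ for $a$ small. Since $k_i(\beta)\le C\ln n$, the dimension $D$ is at most $C\nu$.

The functions $v_k=2^{|k|/2}\varphi_k$ satisfy $0\le\langle v_k,v_{k'}\rangle\le\prod_i2^{-d_i|k_i-k_i'|/2}$. Their Gram matrix has bounded row sums, and therefore
\begin{equation}\label{e:bessel}
\sum_k\langle v_k,g\rangle^2\le C\|g\|^2 .
\end{equation}
We have $r_\beta=\alpha_\beta v_{k(\beta)}$, where
\[
n\alpha_\beta^2=na^2\rho_\beta^2\,2^{-|k(\beta)|}\le2^dna^2\rho_\beta^{1/\kappa(\beta)}=2^da^2\lambda .
\]
This gives the bound on $\|r_\beta\|$.

Finally, $k_i(\beta)=\lfloor y_i\log_2(n/\lambda)\rfloor$ with $y_i=\kappa(\beta)/\beta_i$. The map $\beta\mapsto y$ has the inverse $\beta_i=(1-\sum_jd_jy_j)/(2y_i)$, which is Lipschitz on the image of $B'$. For each $k$, the set $\{\beta\in B':k(\beta)=k\}$ thus has diameter at most $C/\ln n$, and volume at most $C/\nu$. Together with \eqref{e:bessel}, this gives the last assertion. \hfill$\Box$

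\subsection{Proof of Lemma~\ref{l:var}}

Set $v(\ell)=q2^{\ell+2q^2}/n$. We have $v(\ell)\le n^{o(1)}$ for all $\ell\le\log_2n$, so events of probability $O(1/n)$ can be neglected. For $\ell\le j^*+q^2$,
\[
v(\ell)\le q2^{3q^2}\vs^2/\ln n=o(\vs^2).
\]
By \eqref{e:bias} and Lemma~\ref{l:or}, $\hat\ell\le j^*+C$ with probability at least $1-1/n$. It remains to bound the contribution of a probe that certifies a level above $j^*+q^2$.

Condition on Step 1 of a probe, and suppose that it stops at $\ell>j^*+q^2$. If Step 2 succeeds, then \eqref{e:id} and the check on $2^\ell h_b$ give
\begin{equation}\label{e:tb}
t_b\ge c\,2^{-q/2}\vs_\ell,\qquad v(\ell)=n^{-2\kappa(b)+o(1)} .
\end{equation}
In particular, we need only consider levels with $2^\ell\le n^{1-c}$. For these, Bernstein's inequality gives
\[
|z-\theta_{\ell-4q}|\le C\sqrt q\,2^{-2q}\vs_\ell
\]
outside an event of probability $1/n$. Since $w_b$ is even, both $|\theta_{\ell-4q}-r(0)|$ and $|\E[w_b(X)r(X)]-r(0)|$ are at most $L2^{-\beta(\ell-4q)}\le C2^{-\beta(q^2-4q)}\vs$. By \eqref{e:tb}, these three quantities are $o(t_b)$.

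Now condition on Step 2 as well. The summands $(Y_t-z)w_b(X_t)$ have mean $o(t_b)$. Since $r-z=o(1)$ on the support of $w_b$, their second moment is $(1+o(1))\E w_b(X)^2$. They satisfy Bernstein's moment condition with a scale of order $1/h_b\asymp\E w_b(X)^2$. There are at most $n$ of them, and $t_b\to0$. Bernstein's inequality and \eqref{e:id} thus give
\[
\bP(|\Xi|\ge t_b)\le2\exp\Big(-(1-o(1))\frac{nt_b^2}{2\,\E w_b(X)^2}\Big)=n^{2\kappa(b)-2\kappa(b_2)+o(1)} .
\]
By \eqref{e:tb}, the product of this probability and $v(\ell)$ is at most $n^{-2\kappa(b_2)+o(1)}$, uniformly in $\ell$ and $b$. Summing over the $m_0$ probes completes the proof. \hfill$\Box$

\subsection{Proof of Lemma~\ref{l:miss}}

Write $\delta=\delta_n(\beta)$, $\kappa=\kappa(\beta)$ and $|\theta_{j_1}-r(0)|=(1+x)\delta$. Let $x_0>0$. If $x<x_0$, the left side in the lemma is at most $(1+x_0)^2\delta^2$. It is therefore enough to prove that
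\begin{equation}\label{e:goal}
(1+x)^2\,\bP_r(\tilde\ell<j_1)\le1+o(1)\qquad\mbox{uniformly over the functions with }x\ge x_0,
\end{equation}
with $W$ and $m_0$ independent of $x_0$. All the constants below depend only on $b_0,b_1,b_2$ and $L$.

Set $\alpha=\max_{j>j_1}|c_j|/\vs_j$. By \eqref{e:bias},
\begin{equation}\label{e:peak}
(1+x)\delta\le\sum_{j>j_1}|c_j|\le\sum_{j>j_1}\min\big(\alpha\vs_j,\,C2^{-j\beta}\big)\le C(1+\alpha)\delta .
\end{equation}

\paragraph{Large peaks are found by the main scan.}
If $\alpha$ exceeds a suitable constant, the maximum defining $\alpha$ is attained at a level $j\le j^*$. The event $\tilde\ell<j_1$ requires the main scan to dismiss this level. By Lemma~\ref{l:test}(2), this has probability at most $C\alpha^{-4}$. In view of \eqref{e:peak}, there is a constant $\alpha_1$ such that \eqref{e:goal} holds whenever $\alpha\ge\alpha_1$.

\paragraph{Choice of $W$.}
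Assume from now on that $\alpha<\alpha_1$. By \eqref{e:peak}, $x$ is at most a constant $x_1>0$. There is also a constant $C_4$ such that the levels with $|j-j^*|>C_4$ contribute at most $\delta/2$ to the sums in \eqref{e:peak}. Hence some level $j^\circ$ with $|j^\circ-j^*|\le C_4$ satisfies $|c_{j^\circ}|\ge c\,\vs_{j^\circ}$.

For a probe, $\sigma_j\asymp\vs_j/\sqrt W$. By Lemma~\ref{l:test}(2), we can fix $W$ so that the test of a probe dismisses $j^\circ$ with probability at most
\[
\eps_0=\tfrac12(1+x_1)^{-2}.
\]
Then fix $C_5\ge C_4$ such that, for a probe, $|c_j|\le\sigma_j$ whenever $j>j^*+C_5$.

\paragraph{A well placed probe stops early.}
Let $c_0\le[40W(1+x_1)]^{-1}$ be a positive constant, small enough that $j^*+C_5+c_0x_1\ln n\le\log_2n$. Say that a probe is \emph{well placed} if it starts in $[j^*+C_5,\ j^*+C_5+c_0x\ln n]$.

Consider such a probe. By Lemma~\ref{l:test}(1), the probability that a level above $j^*+C_5$ stops it is $O(2^{-\sqrt{\ln n}}\ln n)$. The probability that these levels take more than $4c_0x\ln n$ batches in all is at most $9(9/16)^{c_0x\ln n}$. Both tend to $0$ when $x\ge x_0$. The probe then stops within $O(\sqrt{\ln n})$ further batches, unless it dismisses $j^\circ$. So, with probability at least $1-\eps_0-o(1)$, it stops at a level $\ell\in[j^\circ,j^*+C_5]$ after at most $(4Wc_0x+o(1))n$ observations.

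\paragraph{It then certifies its level.}
Since $\ell=j^*+O(1)$, the variances of $z$ and $z'$ are $o(\delta^2)$. Moreover, $\theta_{\ell+q}=r(0)+o(\delta)$ by \eqref{e:bias}, and
\[
|\theta_{\ell-4q}-\theta_{j_1}|\le\alpha_1\sum_{j\le\ell-4q}\vs_j=o(\delta).
\]
With conditional probability $1-o(1)$, both $|z-z'|$ and $|z-r(0)|$ therefore equal $(1+x+o(1))\delta$. The number $b$ of Step 2 then exists, and $b=\beta+O(1/\ln n)$. The first identity in \eqref{e:id} gives $h_b=(1+o(1))(1+x)^{-2}h_\beta$. Hence $2^\ell h_b\asymp1$, and Step 2 succeeds.

Since $w_b$ is even and $Lh_\beta^\beta=\delta$, the last identity in \eqref{e:id} and the convergence of $b$ to $\beta$ give
\[
\big|\E[w_b(X)r(X)]-r(0)\big|\le L\,\E\big[w_b(X)|X|^\beta\big]=\frac{1+o(1)}{2\beta+1}\,Lh_b^\beta\le(1-2\kappa+o(1))\,\delta .
\]
The conditional mean of $\Xi$ is thus at least $(1-4Wc_0x)(2\kappa+x)\delta-o(\delta)$ in absolute value, and its standard deviation is $O((nh_b)^{-1/2})=o(\delta)$. On the other hand, $t_b=(2\kappa(1+x)+o(1))\delta$. Since $1-2\kappa\ge1/5$,
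\[
(1-4Wc_0x)(2\kappa+x)-2\kappa(1+x)\ge\frac x5-4Wc_0(1+x_1)x\ge\frac{x_0}{10}.
\]
So the probe certifies $\ell$, which is larger than $j_1$, with conditional probability $1-o(1)$.

\paragraph{Choice of $m_0$.}
For $n$ large, each probe is well placed with probability at least $c_0x/2$. The starting levels are independent of each other and of the data. Condition on them, and apply the above to the first well placed probe, if there is one. This gives
\[
\bP_r(\tilde\ell<j_1)\le\eps_0+(1-\eps_0)e^{-m_0c_0x/2}+o(1).
\]
Take $m_0\ge16c_0^{-1}\ln(1/\eps_0)$, so that the exponential is at most $\eps_0^{8x}$. If $1/8\le x\le x_1$, then
\[
\eps_0+(1-\eps_0)\eps_0^{8x}\le2\eps_0\le(1+x)^{-2}.
\]
If $x<1/8$, then $\eps_0^{8x}\le2^{-8x}\le1-4x$ by convexity, and
\[
\eps_0+(1-\eps_0)\eps_0^{8x}\le1-2x\le(1+x)^{-2}.
\]
This proves \eqref{e:goal}. \hfill$\Box$

\end{document}
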